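\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Symmetry breaking and free boundaries for composite plates]{Symmetry breaking and free boundary regularity in the composite plate problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the densities $\rho$ that solve the \emph{composite plate problem}
$$
\inf_{\rho\in\mathrm P}\ \inf_{u\in\W\setminus\{0\}}\frac{\int_\Omega(\Delta u)^2}{\int_\Omega\rho u^2}.
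$$
We construct a smooth convex planar domain with two axes of symmetry in which, for an open set of parameters, no optimal clamped plate has the symmetries of the domain. The same domain shows that symmetry of Gidas--Ni--Nirenberg type fails for least energy solutions of $\Delta^2u=|u|^{p-2}u$. For clamped and for hinged plates we then prove that, in the plane, the interface between the two materials is real analytic outside \emph{at most one point}. The exceptional point does occur, and $u$ need not be $C^{3,1}$. Thus both the symmetry theorem and the planar regularity theorem for composite membranes are false for plates. In higher dimensions we obtain partial regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{composite membrane problem} asks how two materials should be arranged in a drum of given shape and mass in order to make its fundamental tone as low as possible. Its qualitative theory was developed in \cite{CGIKO,CGK,Sh,CK,CKT} and has two central results. Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO} proved that optimal membranes inherit every reflection symmetry of a convex domain, although symmetry can break in thin annuli and in dumbbells. Chanillo, Kenig and To \cite{CKT} proved that, in the plane, the interface between the materials consists of analytic curves without singular points. We determine what becomes of these two results when the membrane is replaced by a plate.

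Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^4$-boundary. We always assume
$$
0<h<H,\qquad h|\Omega|<M<H|\Omega|,
$$
and we put
$$
\mathrm P:=\Big\{\rho\in L^\infty(\Omega):\ h\le\rho\le H,\ \int_\Omega\rho=M\Big\}.
$$
Let $\W:=H^2_0(\Omega)$ for a \emph{clamped} plate (Dirichlet conditions), and $\W:=H^2(\Omega)\cap H^1_0(\Omega)$ for a \emph{hinged} plate (Navier conditions). The \emph{composite plate problem} is
\begin{equation}\label{CP}\tag{CP}
\Theta:=\inf_{\rho\in\mathrm P}\ \inf_{u\in\W\setminus\{0\}}\frac{\int_\Omega(\Delta u)^2}{\int_\Omega\rho\,u^2}.
\end{equation}

\begin{definition}
A minimizer $(u,\rho)$ of \eqref{CP} is an \emph{optimal pair}, and its second entry is an \emph{optimal density}. Pairs that differ by a constant factor in $u$ are identified.
\end{definition}

Colasuonno and Vecchi \cite{CV} showed that optimal pairs exist, that $u\in C^{3,\gamma}(\overline\Omega)$ for all $\gamma<1$, and that
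\begin{equation}\label{form}
\rho=h\chi_{\{u^2\le t\}}+H\chi_{\{u^2>t\}}
\end{equation}
for some $t$. In a ball they proved uniqueness and radial symmetry. They singled out two lines of investigation: symmetry versus symmetry breaking, and the regularity of the free boundary.

We begin with symmetry. A hinged plate is governed by a cooperative second-order system, and symmetry preservation in convex symmetric domains was obtained in \cite{CV2} by moving planes. For clamped plates neither moving planes nor Steiner symmetrization apply, and the proof in \cite{CV} depends on Boggio's explicit Green function of the ball. Our first result shows that the symmetry statement itself is false.

\begin{theorem}\label{T-convex}
There exist $\eps>0$ and a bounded convex domain $\Omega\subset\R^2$, symmetric about both coordinate axes and with smooth boundary of positive curvature, with the following property. If $\W=H^2_0(\Omega)$ and
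\begin{equation}\label{range}
h|\Omega|\le\eps M,\qquad M\le\eps H|\Omega|,
\end{equation}
then no optimal density is invariant under $x\mapsto-x$. In particular, every optimal density breaks one of the two reflection symmetries of $\Omega$, and the optimal density is not unique.
\end{theorem}

If convexity is dropped, the ratio $H/h$ need not be large. Together with \cite[Theorem 1.5]{CV}, the next result says that balls are the only rotationally invariant domains in which optimal plates are radial for every mass.

\begin{theorem}\label{T-shell}
Let $\Omega=\{r_1<|x|<r_2\}\subset\R^n$ with $r_1>0$. For both boundary conditions and all $h<H$, no optimal density is radial when $M$ is close enough to $h|\Omega|$.
\end{theorem}

We turn to the \emph{free boundary} and its \emph{singular set},
$$
\F:=\partial\{u^2>t\}\cap\partial\{u^2<t\},\qquad \Sigma:=\{x\in\F:\ \nabla u(x)=0\}.
$$
Thus $\F$ consists of the points all of whose neighborhoods contain both materials.

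\begin{theorem}\label{T-reg}
For both boundary conditions, every optimal pair has the following properties.
\begin{itemize}
\item[(a)] $\F\setminus\Sigma$ is a real analytic hypersurface.
\item[(b)] If $n=2$, then $\Sigma$ contains at most one point and $\F$ has finite length.
\item[(c)] If $n\ge3$, then the points of $\Sigma$ at which both materials have positive upper Lebesgue density form a set of zero $\Ha^{n-2}$-measure.
\end{itemize}
\end{theorem}

No sign condition on $u$ is required. In view of \cite{CKT} one might expect $\Sigma$ to be empty in (b), but the bound is sharp.

\begin{theorem}\label{T-cross}
For each of the two boundary conditions there exist a smooth bounded domain $\Omega\subset\R^2$ and $\kappa_0>0$ with the following property. Whenever $1<H/h<1+\kappa_0$, there is a mass $M$ for which the optimal pair is unique, two arcs of $\F$ cross transversally at a point of $\Sigma$, and $u\notin C^{3,1}_{\rm loc}(\Omega)$.
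\end{theorem}

Let us describe the mechanisms behind these results. In the range \eqref{range} the heavy material gathers near a maximum point of the diagonal $R_\Omega(x)=G_\Omega(x,x)$ of the Green function. For Theorem \ref{T-convex} we therefore need a symmetric convex domain in which $R_\Omega$ is not largest at the center. We start from an infinite strip, where $R$ is constant along the axis, and bend the walls slightly inwards. To first order, every convex perturbation makes $R$ concave along the axis, which favors the center. However, the concavity at the center is a weighted integral of the squared bending moment over the places where the walls bend, and the bending moment has zeros. If the walls bend only at such zeros, the second-order term decides, and it has the opposite sign. The resulting domain is a long hexagon.

For Theorem \ref{T-reg}, the point is that material can be added or removed at negligible cost near a singularity. With two singular points, one could lower the eigenvalue by moving mass from one to the other. A single singular point can survive because the total mass is fixed and $H^2$-functions in the plane are H\"older continuous, so that little is gained by moving mass over short distances.

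Some of our tools come from earlier work. The oscillation of the Green function of a clamped strip is due to Duffin \cite{Du}, and the first-order term in Lemma \ref{L-exp} is Hadamard's variational formula. Excluding singularities through the divergence of $\int|\nabla u|^{-1}$ on level curves is an idea of Monneau and Weiss \cite{MW} and of \cite{CKT}. It has recently been used for other second-order problems in \cite{CWW,FMP}. Symmetry breaking for annular plates was observed numerically by Kang and Kao \cite{KK}, and partial symmetry results for partially hinged rectangles are in \cite{BF}. We do not decide whether symmetry can break in a convex domain when $H/h$ is close to $1$, nor what the optimal size of $\Sigma$ is for $n\ge3$.

Section \ref{S-pre} collects known facts and proves an exchange inequality. Sections \ref{S-convex}--\ref{S-cross} contain the proofs of the four theorems, in the order stated. Section \ref{S-app} gives an application to a semilinear biharmonic equation.

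\section{Preliminaries and known results}\label{S-pre}

We write $\|\cdot\|$ for the $L^2$-norm, and $c,C$ for positive constants that may change from line to line. We shall use the elliptic estimate
\begin{equation}\label{ADN}
\|v\|_{W^{4,q}(\Omega)}\le C\|f\|_{L^q(\Omega)},\qquad 1<q<\infty,
\end{equation}
for the unique solution of $\Delta^2v=f$ under Dirichlet or Navier conditions; see \cite[Theorem 2.20]{GGS}.

\begin{proposition}[Theorems 1.3 and 1.4 of \cite{CV}]
Optimal pairs exist. If $(u,\rho)$ is one of them, then $u\in W^{4,q}(\Omega)\cap C^{3,\gamma}(\overline\Omega)$ for all $q<\infty$ and $\gamma<1$, the equation $\Delta^2u=\Theta\rho u$ holds, and $\rho$ has the form \eqref{form} with $t\ge0$.
\end{proposition}

Under our assumptions $t>0$. Otherwise $u$ would solve $\Delta^2u=\Theta Hu$, hence be analytic, and yet vanish on a set of positive measure. Moreover $\{u^2=t\}$ is a null set, because $\Delta^2u=0$ almost everywhere on it. From now on
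$$
w:=u^2-t,\qquad E:=\{w>0\},\qquad\alpha:=(H-h)\Theta .
$$
Note that $\{w=0\}$ is a compact subset of $\Omega$.

\begin{lemma}\label{L-exch}
Let $(u,\rho)$ be an optimal pair and $\psi\in C^\infty(\R^n)$. If the sets $A^-\subset\{w<0,\ \psi=1\}$ and $A^+\subset\{w>0,\ \psi=0\}$ have the same measure, then
\begin{equation}\label{exch}
\alpha\Big(\int_{A^-}u^2\Big)^2\le\|\Delta(\psi u)\|^2\int_{A^-\cup A^+}|w| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta:=(H-h)(\chi_{A^-}-\chi_{A^+})$, so that $\rho+\delta\in\mathrm P$. Let $\varphi:=\lambda\psi u\in\W$ with $\lambda\in\R$. By minimality and the equation for $u$,
\begin{align*}
0&\le\|\Delta(u+\varphi)\|^2-\Theta\int_\Omega(\rho+\delta)(u+\varphi)^2\\
&\le\|\Delta\varphi\|^2-2\Theta\int_\Omega\delta u\varphi-\Theta\int_\Omega\delta u^2
=\lambda^2\|\Delta(\psi u)\|^2-2\lambda\alpha\int_{A^-}u^2+\alpha\int_{A^-\cup A^+}|w| .
\end{align*}
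In the last step we used $\int\delta u^2=\int\delta w$. The discriminant of this polynomial in $\lambda$ is nonpositive, which is \eqref{exch}.
\end{proof}

\begin{lemma}\label{L-two}
Let $U_1,U_2\subset\Omega$ be open sets with disjoint closures. There are no positive sequences $m_j,s_j$ with $s_j/m_j\to0$ and
$$
|U_1\cap\{-s_j<w<0\}|\ge m_j,\qquad |U_2\cap\{0<w<s_j\}|\ge m_j .
$$
\end{lemma}

\begin{proof}
Take $\psi=1$ on $U_1$ and $\psi=0$ on $U_2$, and let $A^-$, $A^+$ be subsets of measure $m_j$ of the two sets above. Then $s_j\to0$, and \eqref{exch} gives $\alpha(t-s_j)^2m_j^2\le Cs_jm_j$. This is false for large $j$.
\end{proof}

\section{Proof of Theorem \ref{T-convex}}\label{S-convex}

In this section points of the plane are written $z=(x,y)$. Let $U$ be an open set contained in a strip. We equip $H^2_0(U)$ with the norm $\|\Delta v\|=\|D^2v\|$ and extend its elements by zero. Evaluation at $z\in U$ is a continuous functional, represented by the Green function $G_z\in H^2_0(U)$, and
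$$
R_U(z):=G_z(z)=\max\{v(z)^2:\ v\in H^2_0(U),\ \|\Delta v\|\le1\}.
$$
This characterization gives
\begin{equation}\label{mono}
R_U\le R_{U'}\ \text{ if }U\subset U',\qquad R_{\lambda U}(\lambda z)=\lambda^2R_U(z).
\end{equation}

Let $S:=\R\times(-1,1)$ and let $g_d$ be the Green function of $S$ with pole $(d,0)$. It is even in $y$, and by elliptic regularity all its derivatives are square integrable away from the pole. Put
$$
\sigma(x):=\partial_y^2g_0(x,1),\qquad\tau(x):=\partial_y^3g_0(x,1),
$$
and $\sigma_d:=\sigma(\cdot-d)$, $\tau_d:=\tau(\cdot-d)$. Both $\sigma$ and $\tau$ are even.

We use the Fourier transform $\hat f(k)=\int f(x)e^{-ikx}dx$ and set $D(k):=\sinh2k+2k$. Given $p,q\in C_c^\infty(\R)$, the biharmonic function $v$ in $S$ that is even in $y$ and has data $v(\cdot,1)=p$, $\partial_yv(\cdot,1)=q$ is given by
\begin{equation}\label{ext}
\begin{aligned}
\hat v(k,y)={}&\frac{2\hat p}{D(k)}\big((\sinh k+k\cosh k)\cosh ky-ky\sinh k\sinh ky\big)\\
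&+\frac{2\hat q}{D(k)}\big(y\cosh k\sinh ky-\sinh k\cosh ky\big).
\end{aligned}
\end{equation}
Green's formula reads
\begin{equation}\label{green}
v(d,0)=2\int_\R(p\,\tau_d-q\,\sigma_d)\,dx .
\end{equation}
Comparing \eqref{ext} with \eqref{green} we find
\begin{equation}\label{symb}
\hat\sigma(k)=\frac{\sinh k}{D(k)},\qquad\hat\tau(k)=\frac{\sinh k+k\cosh k}{D(k)} .
\end{equation}
If $p=0$, then \eqref{ext} also gives $\partial_y^2v(\cdot,1)=Nq$, where $N$ is the Fourier multiplier with symbol $N(k)=4k\cosh^2k/D(k)>0$. We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\R)$.

\begin{lemma}\label{L-N}
For every $q\in H^1(\R)$ we have $\langle q,Nq\rangle\le\|q\|\,(\|q\|^2+4\|q'\|^2)^{1/2}$.
\end{lemma}

\begin{proof}
It suffices to show that $N(k)^2\le1+4k^2$. With $r=2|k|$ we have $N=r(1+\cosh r)/(\sinh r+r)$, and
\begin{multline*}
(1+r^2)(\sinh r+r)^2-r^2(1+\cosh r)^2\\
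=(\sinh^2r-r^2)+r^4+2r\big[(1+r^2)\sinh r-r\cosh r\big].
\end{multline*}
The bracket vanishes at $r=0$ and has derivative $r\sinh r+r^2\cosh r\ge0$.
\end{proof}

The next lemma supplies the sign on which the construction rests.

\begin{lemma}\label{L-sign}
The functions $\sigma$, $\tau$ and all their derivatives decay exponentially. There is $\ell>2$ such that $\sigma(\ell)=0$ and
\begin{equation}\label{sign}
\int_\ell^\infty\sigma\tau>\Big(\int_\ell^\infty\sigma^2\Big)^{1/2}\Big(\int_\ell^\infty(\sigma^2+4\sigma'^2)\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\underline{\it Step 1: the zeros of $D$.} By Hadamard's factorization theorem, $D$ has zeros other than $k=0$. They lie off the coordinate axes, are symmetric about both axes, and are finite in number in every horizontal strip. At such a zero $\sinh k\cosh k=-k\neq0$, so $D'(k)=4\cosh^2k\ne0$ and $\sinh k\neq0$. For $2k=\xi+i\eta$ with $\xi,\eta>0$, the equation $D(k)=0$ becomes
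\begin{equation}\label{root}
\sinh\xi\cos\eta=-\xi,\qquad\cosh\xi\sin\eta=-\eta .
\end{equation}
The first equation determines $\xi$ from $\eta$. Hence exactly two zeros have the smallest positive imaginary part, say $k_0=b+ia$ and $-\overline{k_0}$, with $a,b>0$. From now on $\xi=2b$ and $\eta=2a$.

We claim that
\begin{equation}\label{half}
|\cos\eta|<\tfrac12 .
\end{equation}
Otherwise $\sinh\xi\le2\xi$. Since $\sinh2.2>4.4$, this forces $\xi<2.2$, hence $\sinh\xi<4.4$ and $\cosh\xi<4.6$. By \eqref{root} we then have $\pi<\eta<4.6\,|\sin\eta|$. The bound $|\sin\eta|\le\sqrt3/2$ yields $\eta<4$, whereas $|\sin\eta|\le\eta-\pi$ yields $\eta>4.6\pi/3.6>4$. This proves \eqref{half}.

\smallskip
\underline{\it Step 2: asymptotics.} The functions \eqref{symb} are meromorphic, regular on $\R$, and exponentially small as $|\re k|\to\infty$ in horizontal strips. Shifting the contour in the inversion formula, we obtain $B\in\mathbb C\setminus\{0\}$ and $a'>a$ such that, as $x\to+\infty$,
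$$
\sigma(x)=\im(Be^{ik_0x})+O(e^{-a'x}),\qquad\tau(x)=\im(mBe^{ik_0x})+O(e^{-a'x}),
$$
where
$$
m:=1+k_0\coth k_0=1-\cosh^2k_0=\tfrac12\big(1-\cosh(\xi+i\eta)\big).
$$
These expansions may be differentiated. Thus $\sigma$ has zeros $\ell_j\to\infty$. With $c_j:=\re(Be^{ik_0\ell_j})$ we have $Be^{ik_0\ell_j}/c_j\to1$, and so, in $H^1(0,\infty)$,
\begin{align*}
\sigma(\ell_j+x)/c_j&\to\sigma_*(x):=e^{-ax}\sin bx,\\
\tau(\ell_j+x)/c_j&\to\tau_*(x):=e^{-ax}(\re m\,\sin bx+\im m\,\cos bx).
\end{align*}
It is therefore enough to prove the strict inequality \eqref{sign} for $\sigma_*,\tau_*$ on $(0,\infty)$.

\smallskip
\underline{\it Step 3: the limiting inequality.} Let $I:=\int_0^\infty\sigma_*^2$. Elementary integration gives
$$
\int_0^\infty\sigma_*'^2=(a^2+b^2)I,\qquad\int_0^\infty e^{-2ax}\sin bx\cos bx\,dx=\frac abI .
$$
By \eqref{root}, $\xi^2+\eta^2\le\cosh^2\xi$. So the right-hand side of \eqref{sign} equals
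$$
I\sqrt{1+\xi^2+\eta^2}\le I\sqrt{1+\cosh^2\xi}<I\big(\tfrac12+\cosh\xi\big).
$$
By \eqref{root} again, $\cos\eta$ and $\sin\eta$ are negative and $a/b=\coth\xi\,\tan\eta$. So the left-hand side equals
$$
I\Big(\re m+\frac ab\im m\Big)=\frac I2\Big(1+\cosh\xi\,|\cos\eta|+\frac{\cosh\xi\,\sin^2\eta}{|\cos\eta|}\Big)=I\Big(\frac12+\frac{\cosh\xi}{2|\cos\eta|}\Big).
$$
This is larger than $I(\frac12+\cosh\xi)$ by \eqref{half}.
\end{proof}

We now move the walls. Since they will have corners, we need a second-order expansion for perturbations that are only Lipschitz. For $s\in W^{1,\infty}(\R)$ with $s\ge0$, put
$$
S_s:=\{|y|<1-s(x)\},\qquad[s]:=\|s\|_{L^\infty}+\|s'\|_{L^\infty}.
$$

\begin{lemma}\label{L-exp}
If $[s]$ is small enough, then
$$
R_{S_s}(d,0)=R_S(0,0)+F_1(d;s)+F_2(d;s)+e(d),\qquad\|e\|_{C^2(\R)}\le C[s]^3,
$$
where $C$ is an absolute constant and
$$F_1(d;s):=-2\int_\R s\,\sigma_d^2,\qquad F_2(d;s):=2\int_\R s^2\sigma_d\tau_d-2\langle s\sigma_d,N(s\sigma_d)\rangle .
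$$
\end{lemma}

\begin{proof}
\underline{\it Step 1: existence of the expansion.} Let $j$ be a mollifier on $\R$. Let $\vartheta(y)$ be smooth and odd, with $\vartheta=0$ for $|y|\le\frac12$ and $\vartheta=1$ near $y=1$. Define
$$
V(x,y):=\vartheta(y)\int_\R s\big(x+(1-|y|)r\big)j(r)\,dr,\qquad T(x,y):=(x,\,y-V(x,y)).
$$
The function $V$ is smooth in $S$, and $|\nabla V|+(1-|y|)|D^2V|\le C[s]$. Hence, for small $[s]$, $T$ is a diffeomorphism of $S$ onto $S_s$ which fixes $\{|y|\le\frac12\}$ pointwise.

Let $Zv$ be the vector formed by $D^2v$ and $\nabla v/(1-|y|)$. By Hardy's inequality, $\|Zv\|\le C\|\Delta v\|$ on $H^2_0(S)$. By the chain rule, for $v\in C_c^\infty(S)$,
$$
\int_{S_s}\big(\Delta(v\circ T^{-1})\big)^2=\|\Delta v\|^2+\int_Sb_s\,Zv\cdot Zv .
$$
Here the symmetric matrix $b_s$ is a fixed smooth function of $\nabla V$ and $(1-|y|)D^2V$, and it vanishes when these do. Thus composition with $T$ identifies $H^2_0(S_s)$ with $H^2_0(S)$.

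Denote by $(\cdot,\cdot)$ the scalar product of $H^2_0(S)$ and write the last integral as $(Kv,v)$, with $K$ self-adjoint. Taylor expansion of $b_s$ gives $K=K_1+K_2+O([s]^3)$ in operator norm, where $K_i$ is homogeneous of degree $i$ in $s$ and has norm at most $C[s]^i$. Now
$$
R_{S_s}(d,0)=\big(g_d,(1+K)^{-1}g_d\big)=R_S(0,0)-(g_d,Kg_d)+\big(Kg_d,(1+K)^{-1}Kg_d\big).
$$
Since $b_s=0$ for $|y|\le\frac12$, in the last two terms we may replace $g_d$ by $\tilde g_d:=\zeta(y)g_d$, where $\zeta$ is smooth, vanishes near $0$, and equals $1$ for $|y|\ge\frac13$. The map $d\mapsto\tilde g_d\in H^2_0(S)$ is smooth with bounded derivatives. So the expansion holds with the asserted remainder, and with $F_1$ and $F_2$ replaced by
\begin{equation}\label{coef}
-(\tilde g_d,K_1\tilde g_d)\qquad\text{and}\qquad(K_1\tilde g_d,K_1\tilde g_d)-(\tilde g_d,K_2\tilde g_d).
\end{equation}

\underline{\it Step 2: the coefficients for smooth $s$.} Let $0\le s\in C^\infty_c(\R)$ and consider $S_{\beta s}$ as $\beta\downarrow0$. Let $v_1$ and $v_2$ be given by \eqref{ext} with data
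$$
(p_1,q_1)=(0,\ s\sigma_d),\qquad(p_2,q_2)=\big(\tfrac12s^2\sigma_d,\ sN(s\sigma_d)-\tfrac12s^2\tau_d\big).
$$
Consider the traces of $g_d+\beta v_1+\beta^2v_2$ and of its $y$-derivative on $y=\pm(1-\beta s(x))$. They are supported in the support of $s$. By Taylor's formula in $y$, they are $O(\beta^3)$ together with their derivatives. Hence this function is within $O(\beta^3)$ of $H^2_0(S_{\beta s})$ in the $H^2$-norm. By the energy estimate, it differs from the Green function of $S_{\beta s}$ by $O(\beta^3)$. So the quantities \eqref{coef} equal $v_1(d,0)$ and $v_2(d,0)$, which by \eqref{green} are $F_1(d;s)$ and $F_2(d;s)$.

\smallskip
\underline{\it Step 3: general $s$.} Take $0\le s_i\in C_c^\infty(\R)$ with $[s_i]$ bounded, $s_i\to s$ locally uniformly, and $s_i'\to s'$ almost everywhere. The matrices that define $K_1$ and $K_2$ converge boundedly and pointwise. By dominated convergence, $K_1\tilde g_d$ and $K_2\tilde g_d$ converge in norm. Also $s_i\sigma_d\to s\sigma_d$ in $H^1(\R)$. The identities of Step 2 therefore pass to the limit.
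\end{proof}

\begin{proposition}\label{P-hex}
Let $\ell$ be as in Lemma \ref{L-sign}. For all small $\beta>0$, the convex hexagon
$$
\Omega_\beta:=\{(x,y):\ |y|<1-\beta(|x|-\ell)_+\}
$$
satisfies $R_{\Omega_\beta}(\beta,0)>R_{\Omega_\beta}(0,0)$.
\end{proposition}

\begin{proof}
\underline{\it Step 1: the two variations.} Let $s(x):=(|x|-\ell)_+$. By exponential decay, $F_i(d):=F_i(d;s)$ is a well defined smooth function for $i=1,2$. Since $s''=\delta_\ell+\delta_{-\ell}$ and $\sigma(\pm\ell)=0$,
\begin{equation}\label{F1}
F_1''(d)=-2\sigma(\ell-d)^2-2\sigma(\ell+d)^2=O(d^2).
\end{equation}

Put $q:=s\sigma$ and $\omega:=s'\sigma$. Because $\sigma(\pm\ell)=0$, we have $\omega\in H^1(\R)$, $\omega'=s'\sigma'$ and $q\in H^2(\R)$. The first two derivatives of $d\mapsto s\sigma_d$ at $d=0$ are
$$
-s\sigma'=\omega-q',\qquad s\sigma''=q''-2\omega' .
$$
The operator $N$ is symmetric, of order one, and commutes with differentiation. Therefore
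$$
\frac12\,\partial_d^2\big|_{d=0}\langle s\sigma_d,N(s\sigma_d)\rangle=\langle\omega-q',N(\omega-q')\rangle+\langle q''-2\omega',Nq\rangle=\langle\omega,N\omega\rangle .
$$
Since $(s^2)''=2\chi_{\{|x|>\ell\}}$, Lemmas \ref{L-N} and \ref{L-sign} give
\begin{equation}\label{F2}
F_2''(0)=8\int_\ell^\infty\sigma\tau-4\langle\omega,N\omega\rangle>0 .
\end{equation}

\underline{\it Step 2: a truncated perturbation.} Let $L:=\beta^{-1/4}$, $s_L:=\min\{s,L\}$ and $U:=S_{\beta s_L}$. Then $[\beta s_L]^3=O(\beta^{9/4})$, and $F_i(\cdot\,;s_L)-F_i=O(e^{-cL})$ in $C^2([-1,1])$. By Lemma \ref{L-exp}, \eqref{F1} and \eqref{F2}, for $|d|\le\beta$ and $\beta$ small,
$$
\partial_d^2R_U(d,0)=\beta F_1''(d)+\beta^2F_2''(d)+O(\beta^{9/4})\ge c\beta^2 .
$$
As $R_U(d,0)$ is even in $d$, it follows that
\begin{equation}\label{gap}
R_U(\beta,0)-R_U(0,0)\ge c\beta^4 .
\end{equation}

\underline{\it Step 3: closing the ends.} We have $\Omega_\beta\subset U\subset S$, and $\Omega_\beta$ coincides with $U$ for $|x|\le\ell+L$. Let $g$ be the Green function of $U$ with pole $(\beta,0)$, and put $J(X):=\int_{\{|x|>X\}}|D^2g|^2\le R_S(0,0)$.

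For $X\ge1$ let $\zeta_X(x)$ be a standard cutoff function, equal to $1$ for $|x|\le X$ and supported in $|x|<X+1$. Poincar\'e's inequality in $y$, applied to $g$ and $\nabla g$, gives
\begin{equation}\label{cut}
\|D^2(\zeta_Xg)\|^2\le\|D^2g\|^2-J(X)+C\big(J(X)-J(X+1)\big)
\end{equation}
with an absolute constant $C$. Now $g$ has the least norm among the functions of $H^2_0(U)$ with the same value at the pole. Hence $J(X)\le C(J(X)-J(X+1))$, and so $J(X)\le Ce^{-cX}$.

For $X=\ell+L-1$ we have $\zeta_Xg\in H^2_0(\Omega_\beta)$, and \eqref{cut} yields
$$
R_{\Omega_\beta}(\beta,0)\ge R_U(\beta,0)-Ce^{-cL}.
$$
Finally $R_{\Omega_\beta}(0,0)\le R_U(0,0)$ and $e^{-cL}=o(\beta^4)$, so the claim follows from \eqref{gap}.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{T-convex}]
Fix $\beta$ as in Proposition \ref{P-hex}, and then $\lambda>1$ with $\lambda^2R_{\Omega_\beta}(0,0)<R_{\Omega_\beta}(\beta,0)$. Choose a doubly symmetric convex domain $\Omega$, with smooth boundary of positive curvature, such that $\Omega_\beta\subset\Omega\subset\lambda\Omega_\beta$. By \eqref{mono},
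$$
R_\Omega(0,0)<R^*:=\sup_\Omega R_\Omega .
$$
The closed unit ball $\mathcal B$ of $H^2_0(\Omega)$ is compact in $C(\overline\Omega)$. Hence $R^*=v_*(z_*)^2$ for some $v_*\in\mathcal B$ and $z_*\in\Omega$. We claim that
\begin{equation}\label{sharp}
R^\sharp:=\max_{v\in\mathcal B,\ z\in\overline\Omega}\frac{v(z)^2+v(-z)^2}2<R^* .
\end{equation}
Indeed, equality would give $v(z)^2=v(-z)^2=R^*$ for some $v\in\mathcal B$ and some $z\in\Omega\setminus\{0\}$. By the equality case of the Cauchy--Schwarz inequality, $v$ would be a nonzero multiple of both $G_z$ and $G_{-z}$. This is impossible, since $\Delta^2G_{\pm z}=\delta_{\pm z}$.

If $\rho\in\mathrm P$ satisfies $\rho(z)=\rho(-z)$, then $\int\rho v^2\le MR^\sharp$ for all $v\in\mathcal B$. On the other hand, let $B_*$ be the disc with center $z_*$ and area
$$
\frac{M-h|\Omega|}{H-h}\le\frac MH\le\eps|\Omega| .
$$
For $\eps$ small, depending only on $\Omega$, the density $\rho_*:=h+(H-h)\chi_{B_*}$ belongs to $\mathrm P$, and by \eqref{range}
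$$
\frac1\Theta\ge\int_\Omega\rho_*v_*^2\ge(1-\eps)M\inf_{B_*}v_*^2>MR^\sharp .
$$
So $\rho$ is not optimal.
\end{proof}

\section{Proof of Theorem \ref{T-shell}}\label{S-shell}

\begin{proof}[$\bullet$ Proof of Theorem \ref{T-shell}]
Suppose that $(u,\rho)$ is optimal, that $\rho$ is radial, and that
$$
a:=|E|=\frac{M-h|\Omega|}{H-h}
$$
is small. Normalize $u$ so that $\max u^2=u(x_0)^2=1$. The number $\Theta$ is bounded above and away from zero independently of $M$. By \eqref{ADN}, $\|u\|_{C^2(\overline\Omega)}\le C$, and hence $\operatorname{dist}(x_0,\partial\Omega)\ge c$.

The open set $\{w<0\}$ meets no rotated copy of the open set $E$. So $w\ge0$ on every sphere about the origin that meets $E$. Since $|E|=a$, the ray through $x_0$ contains a point within distance $Ca$ of $x_0$ where $w\le0$. As $\nabla u(x_0)=0$, this gives $t\ge1-Ca^2$. In particular $0<w\le Ca^2$ in $E$.

The function $1-u^2$ is nonnegative, has bounded Hessian, and is at most $Ca^2$ on the sphere $|x|=|x_0|$. Its gradient is therefore $O(a)$ on that sphere. It follows that $|w|\le Ca^2$ in a shell of measure $2a$ around the sphere. The part of this shell where $w<0$ is radial up to a null set and has measure at least $a$.

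Let $\mathcal C:=\{x\in\Omega:x_1>|x|/2\}$, and take $\psi=1$ on $\mathcal C$ and $\psi=0$ on $-\mathcal C$. By the above, there are sets $A^-\subset\mathcal C\cap\{w<0\}$ and $A^+\subset(-\mathcal C)\cap E$, both of measure $ca$, on which $|w|\le Ca^2$. Lemma \ref{L-exch} gives $a^2\le Ca^3$, which is false for small $a$.
\end{proof}

\section{Proof of Theorem \ref{T-reg}}\label{S-reg}

For part (a) we take $u$ as a coordinate, as is done for membranes in \cite{CGK}, and then use the parameter trick of Angenent \cite{An}.

\begin{proof}[$\bullet$ Proof of Part (a)]
Let $x^0\in\F\setminus\Sigma$. We may assume that $u(x^0)=\sqrt t$ and $\partial_nu(x^0)>0$. Introduce the coordinates $y=(x',u(x))$ and write $x_n=v(y)$. Near the image $y^0$ of $x^0$ we have $v\in W^{4,q}$, where $q>n$ is fixed, and locally $\F$ is the graph of $v(\cdot,\sqrt t)$. The equation $\Delta^2u=\Theta\rho u$ becomes
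$$
\mathcal A(v):=-v_n^{-1}\sum_{i,j,k,l}a_{ij}(Dv)\,a_{kl}(Dv)\,v_{ijkl}+b(Dv,D^2v,D^3v)=f(y_n).
$$
Here $a_{ij}$ and $b$ are analytic, $(a_{ij})$ is positive definite, and $f$ is bounded and depends only on $y_n$.

Let $B:=B_r(y^0)$ and $X:=W^{4,q}(B)\cap W^{2,q}_0(B)$, with norm $\|D^4\varphi\|_{L^q}$. For small $r$, the linearization $\mathcal A'(v):X\to L^q(B)$ is invertible. Indeed, its principal part frozen at $y^0$ is a multiple of the bilaplacian in suitable linear coordinates. By \eqref{ADN} and scaling, this operator has an inverse bounded independently of $r$. The remaining terms have norm $o(1)$ as $r\to0$: the leading coefficients are continuous, the others lie in $L^q$, and $\|\varphi\|_{C^3(\overline B)}\le Cr^{1-n/q}\|D^4\varphi\|_{L^q}$ on $X$.

Fix such an $r$, and take $\zeta\in C^\infty_c(B)$ with $\zeta(y^0)=1$. For small $\xi\in\R^{n-1}\times\{0\}$ put
$$
T_\xi(y):=y+\zeta(y)\xi,\qquad\Phi(V,\xi):=\mathcal A(V\circ T_\xi^{-1})\circ T_\xi .
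$$
By the chain rule, $\Phi$ is a differential expression that is affine in $D^4V$, with coefficients analytic in $\xi$ and in the derivatives of $V$ of order at most three. So $\Phi$ is an analytic map from a neighborhood of $(v,0)$ in $(v+X)\times\R^{n-1}$ into $L^q(B)$.

Since $T_\xi$ preserves $y_n$, we have $\Phi(v\circ T_\xi,\xi)=f(y_n)$. Also $\xi\mapsto v\circ T_\xi\in v+X$ is continuous. By the analytic implicit function theorem this map is analytic. Evaluating at $y^0$, we see that $\xi\mapsto v(y^0+\xi)$ is analytic.
\end{proof}

Part (b) rests on a fact about $C^2$-functions of two variables. It needs no nondegeneracy of the critical point.

\begin{lemma}\label{L-cheap}
Let $B\subset\R^2$ be a disc centered at $0$, and let $f\in C^2(\overline B)$. Suppose that $f(0)=0$, that $\nabla f(0)=0$, and that $f$ takes both signs in every neighborhood of $0$. Then, for both choices of the sign,
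$$
\lim_{s\downarrow0}\frac{|B\cap\{0<\pm f<s\}|}s=\infty .
$$
\end{lemma}

\begin{proof}
We treat the plus sign. Let $|D^2f|\le K$. By the coarea formula and Sard's theorem, it is enough to show that
$$
\omega(s):=\int_{B\cap\{f=s\}}\frac{d\Ha^1}{|\nabla f|}\to\infty
$$
as $s\downarrow0$ through regular values.

\smallskip
\underline{\it Case 1:} $\max f>0\ge\min f$ on every circle $|x|=r$ with $0<r\le r_0$. Fix $r_1\in(0,r_0)$. For all small $s>0$, the level set $\{f=s\}$ meets every circle with $r_1\le r\le r_0$. Since $|\nabla f|\le K|x|$, we get $\omega(s)\ge K^{-1}\log(r_0/r_1)$. As $r_1$ is arbitrary, the claim follows.

\smallskip
\underline{\it Case 2:} there are radii $r_j\downarrow0$ such that $f>0$ on all the circles $|x|=r_j$, or $f\le0$ on all of them. Passing to a subsequence, we may assume that $f$ takes both signs in each ring $r_{j+1}<|x|<r_j$. Fix $k$, and let $s>0$ be a small regular value. In each of the first $k$ rings, $f-s$ changes sign and does not vanish on the boundary. Each of these rings therefore contains a Jordan curve $\Gamma\subset\{f=s\}$.

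Such a curve encloses a critical point of $f$, so $|\nabla f|\le K\Ha^1(\Gamma)$ on $\Gamma$. Thus $\omega(s)\ge k/K$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[$\bullet$ Proof of Part (b)]
Lemma \ref{L-cheap} applies to $w$ at every point of $\Sigma$. Two distinct points of $\Sigma$ would thus contradict Lemma \ref{L-two}.

The set $\F$ is compact, and it is locally an analytic arc outside $\Sigma$. It remains to bound its length near a singular point, which we place at $0$.

Suppose first that $D^kw(0)\neq0$ for $k=2$ or $k=3$. Then $\partial_e^kw\neq0$ near $0$ for two independent directions $e$. By Rolle's theorem, a line in either direction meets $\F$ at most three times near $0$. The area formula shows that the length is finite.

Otherwise $|\nabla w|\le C|x|^{5/2}$, because $w\in C^{3,1/2}$. For small $r$ put
$$
\F_r:=\F\cap\{r/2\le|x|\le r\},\qquad\omega_r:=\int_{\F_r}\frac{d\Ha^1}{|\nabla w|}<\infty,
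$$
and suppose that $\omega_r>0$. Take $\psi$ equal to $1$ on $\{r/3<|x|<2r\}$, supported in $\{r/4<|x|<3r\}$, and with $\|\Delta(\psi u)\|^2\le Cr^{-2}$. Since $\nabla w\neq0$ on $\F_r$,
$$
\liminf_{s\downarrow0}s^{-1}|\{\psi=1\}\cap\{-s<w<0\}|\ge\omega_r .
$$
Use this together with Lemma \ref{L-cheap} in the disc $|x|<r/4$. For all small $m$ we find sets $A^\pm$ of measure $m$, as in Lemma \ref{L-exch}, on which $|w|\le2m/\omega_r$. Letting $m\to0$ in \eqref{exch} gives $\omega_r\le Cr^{-2}$. Hence $\Ha^1(\F_r)\le Cr^{5/2}\omega_r\le Cr^{1/2}$, which is summable over dyadic $r$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Part (c)]
Let $\Sigma^*$ be the set in the statement. If $x\in\Sigma$ and $D^2w(x)$ is semidefinite and nonzero, then one of the materials has density zero at $x$. The critical points where $D^2w$ has rank at least three lie in countably many $C^1$-manifolds of dimension $n-3$. We are left with the subset $\Sigma_2\subset\Sigma^*$ where $D^2w$ is indefinite of rank two, and the subset $\Sigma_0\subset\Sigma^*$ where $D^2w=0$. Since $n\ge3$, a set of positive $\Ha^{n-2}$-measure contains two distinct points all of whose neighborhoods meet it in positive measure.

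Suppose that $\Ha^{n-2}(\Sigma_2)>0$, and take two such points. In a small neighborhood $U$ of either, choose coordinates $(y,z)\in\R^2\times\R^{n-2}$ in which $D_y^2w$ is invertible and indefinite. Then $\{\nabla_yw=0\}$ is a $C^1$-graph over $z$. So the projection of $\Sigma_2\cap U$ to $\R^{n-2}$ has positive measure. For each $z$ in this projection, Lemma \ref{L-cheap} applies to $w(\cdot,z)$. By Fubini's theorem and Fatou's lemma, $s^{-1}|U\cap\{0<\pm w<s\}|\to\infty$. This contradicts Lemma \ref{L-two}.

Suppose now that $\Ha^{n-2}(\Sigma_0)>0$. Take $K_1,K_2\subset\Sigma_0$ of positive measure and at positive distance from each other. Let $K_i(r)$ be the $r$-neighborhood of $K_i$. For small $r$ we have $|K_i(r)|\ge cr^2$, and $|w|\le Cr^3$ on $K_i(r)$. Call a sign \emph{abundant} near $K_i$ at the dyadic scale $r$ if $w$ has that sign on a subset of $K_i(r)$ of measure at least $r^{5/2}$. At every small scale at least one sign is abundant.

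Each sign is abundant near $K_1$ at infinitely many scales. Suppose, for instance, that the plus sign is not, and fix $\theta>0$. For all small dyadic $r$, the points $x\in K_1$ with $|B_r(x)\cap E|\ge\theta r^n$ are then covered by at most $\theta^{-1}r^{5/2-n}$ balls of radius $2r$. Since $\sum r^{1/2}<\infty$, the points with this property at infinitely many scales form an $\Ha^{n-2}$-null set. Letting $\theta\to0$ and recalling that $K_1\subset\Sigma^*$, we get $\Ha^{n-2}(K_1)=0$, a contradiction.

It follows that, for infinitely many dyadic $r$, opposite signs are abundant near $K_1$ at the scales $r$ and $r/2$. For these $r$, each sign occupies measure at least $m:=(r/2)^{5/2}$ in $K_1(r)$, and at least one sign does so in $K_2(r)$. Since $r^3/m\to0$, this again contradicts Lemma \ref{L-two}.
\end{proof}

\section{Proof of Theorem \ref{T-cross}}\label{S-cross}

Fix one of the two boundary conditions. We first find a homogeneous plate whose fundamental mode has a level with exactly one critical point, a saddle.

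\begin{lemma}\label{L-domain}
There is a smooth bounded domain $\Omega\subset\R^2$ such that the first eigenvalue $\mu_1$ of $\Delta^2$ on $\W$ is simple, with an eigenfunction $\phi$ that has the following property. For some $c_0>0$, the set $\{|\phi|=c_0\}$ contains exactly one critical point $x_0$, and
$$
\phi(x_0)=c_0,\qquad\det D^2\phi(x_0)<0,\qquad\Delta\phi(x_0)\neq0 .
$$
\end{lemma}

\begin{proof}
Consider the annulus $L-1<|x|<L+1$ with $L$ large. Up to the factor $2\pi$, the energy of $f(r)e^{ik\theta}$ exceeds that of $f(r)$ by
$$
2k^2\int\frac{f'^2}r\,dr+(k^4-4k^2)\int\frac{f^2}{r^3}\,dr .
$$
For $k\neq0$ this is positive, by Poincar\'e's inequality. So first eigenfunctions are radial.

As $L\to\infty$, the radial problem in the variable $s=r-L$ is a regular perturbation of the clamped or hinged beam equation $f''''=\mu f$ on $(-1,1)$. The first eigenvalue $\mu_\infty$ of the beam is simple. Its eigenfunction $f_\infty$ is $\cosh p\cos ps-\cos p\cosh ps$, with $p\approx2.365$, in the clamped case, and $\cos(\pi s/2)$ in the hinged case. In both cases $|f_\infty|$ attains its maximum only at $0$, and $f_\infty''(0)<0$. Hence, for large $L$, the annulus has a simple first eigenvalue $\mu$, with an eigenfunction $f(r)$ such that $|f|$ is maximal at a single radius $r_0$, and $f(r_0)>0>f''(r_0)$.

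Translate the outer circle by $\eps e_1$. Pull the problem back by a diffeomorphism that is the identity near the inner circle and a translation near the outer one. This shows that the first eigenvalue stays simple, and that it and its eigenfunction $\phi_\eps$ depend smoothly on $\eps$. The eigenvalue is even in $\eps$. Hence $\dot\phi:=\partial_\eps\phi_\eps|_{\eps=0}$ solves $\Delta^2\dot\phi=\mu\dot\phi$. The boundary conditions are satisfied by $\dot\phi$ on the inner circle, and by $\dot\phi+f'(r)\cos\theta$ on the outer one. By simplicity,
$$
\dot\phi=g(r)\cos\theta+\mathrm{const}\cdot f(r).
$$

We claim that $g(r_0)\neq0$ for large $L$. Normalize $f$ so that $f\to f_\infty$. If $\|g\|$ stayed bounded along a sequence $L\to\infty$, a limit $g_\infty$ would solve $g_\infty''''=\mu_\infty g_\infty$. The boundary conditions would hold for $g_\infty$ at $-1$, and for $g_\infty+f_\infty'$ at $1$. Multiplying by $f_\infty$ and integrating by parts, we would get
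$$
2f_\infty'(1)f_\infty'''(1)-f_\infty''(1)^2=0,
$$
which is false in both cases. So $\|g\|\to\infty$. Every limit of $g/\|g\|$ then solves the homogeneous beam problem, and is a nonzero multiple of $f_\infty$. This proves the claim.

Fix such an $L$. In a thin collar around $r=r_0$, the equation $\partial_r\phi_\eps=0$ defines a curve $r=r_\eps(\theta)$, and
$$
\phi_\eps(r_\eps(\theta),\theta)=f(r_0)+\eps\big(g(r_0)\cos\theta+\mathrm{const}\big)+O(\eps^2)\quad\text{in }C^2 .
$$
For small $\eps\neq0$, the function $\phi_\eps$ therefore has exactly two critical points in the collar: a maximum, and a nondegenerate saddle $x_0$ at a strictly lower level $c_0$. As $\eps\to0$ we have $c_0\to f(r_0)$ and $\Delta\phi_\eps(x_0)\to f''(r_0)$. In particular $\{|\phi_\eps|=c_0\}$ lies in the collar.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{T-cross}]
Take $\Omega$ and $\phi$ from Lemma \ref{L-domain}, with $\|\phi\|=1$. Choose $\eta>0$ so small that $0<c_0-3\eta<c_0+3\eta<\max|\phi|$ and that $x_0$ is the only critical point of $\phi$ in
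$$
K:=\big\{\,\big||\phi|-c_0\big|\le3\eta\,\big\}.
$$
Put $\kappa:=H/h-1$. We parametrize the mass by $a=|E|$, restricted to the interval
$$
J:=\big[\,|\{|\phi|>c_0+\eta\}|,\ |\{|\phi|>c_0-\eta\}|\,\big].
$$
An optimal pair satisfies
$$
\Delta^2u=\lambda(1+\kappa\chi_E)u,\qquad E=\{|u|>\sqrt t\},\qquad\frac{\mu_1}{1+\kappa}\le\lambda:=h\Theta\le\mu_1 .
$$

By \eqref{ADN} and the simplicity of $\mu_1$, for small $\kappa$ we may normalize $u$ by $\int u\phi=1$. Then $u\to\phi$ in $C^3(\overline\Omega)$ as $\kappa\to0$, uniformly over all optimal pairs. So, for small $\kappa$, the function $u$ has exactly one critical point $x_u$ in $K$. It is a nondegenerate saddle close to $x_0$, with $\Delta u(x_u)\neq0$, and $|\nabla u|\ge c|x-x_u|$ on $K$.

We shall use the following elementary remark twice. If two continuous functions on $\Omega$ have superlevel sets of the same measure $a\in(0,|\Omega|)$, then the two levels differ by at most the uniform distance between the functions. In particular $|\sqrt t-c_0|\le\eta+o(1)$ as $\kappa\to0$.

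\smallskip
\underline{\it Step 1: a weighted estimate.} For small $\kappa$ and $0<s\le\eta$,
\begin{equation}\label{weighted}
\int_{\{||u|-\sqrt t|\le s\}}|x-x_u|^{1/2}\,dx\le Cs .
\end{equation}
Indeed, the domain of integration lies in $K$. Its intersection with a ring $r\le|x-x_u|\le2r$ is covered by a bounded number of discs of radius comparable to $r$, on each of which some directional derivative of $u$ is at least $cr$. This intersection therefore has measure at most $Cs$. Summing over dyadic $r$ gives \eqref{weighted}.

\smallskip
\underline{\it Step 2: uniqueness.} Let $u$ and $\tilde u$ be optimal for the same $a\in J$, and hence for the same $\lambda$. Put $v:=\tilde u-u$ and $\delta:=\chi_{\tilde E}-\chi_E$. Then $\int v\phi=0$, $\int\delta=0$, and
$$
\Delta^2v-\lambda(1+\kappa\chi_{\tilde E})v=\lambda\kappa\,\delta u .
$$
By the remark above, $\delta$ is supported in $\{||u|-\sqrt t|\le2\|v\|_{L^\infty}\}$. Test the equation with $v$. Using the gap between $\mu_1$ and the second eigenvalue, the embedding $H^2\subset C^{0,1/2}$, and \eqref{weighted}, we obtain
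$$
c\|\Delta v\|^2\le\lambda\kappa\int_\Omega\delta\,\big(uv-(uv)(x_u)\big)\le C\kappa\|\Delta v\|\int_\Omega|\delta|\,|x-x_u|^{1/2}\le C\kappa\|\Delta v\|^2 .
$$
Hence $v=0$ if $\kappa$ is below some $\kappa_0>0$ that does not depend on $a\in J$.

\smallskip
\underline{\it Step 3: the crossing.} Fix $\kappa<\kappa_0$. The value $\Theta$ is upper semicontinuous in $a$, as one sees by modifying an optimal density on a small set. So, if $a_j\to a$, every limit of the corresponding optimal pairs (in $C^3$ for $u$, weak-$*$ for $\rho$) is optimal for $a$. By uniqueness, $u\in C^3(\overline\Omega)$ depends continuously on $a\in J$, and so do $x_u$ and $t$.

At the two ends of $J$, the number $\sqrt t-u(x_u)$ is close to $\eta$ and to $-\eta$, respectively. It therefore vanishes for some $a\in J$. For that mass, the Morse lemma shows that near $x_u$ the free boundary consists of two arcs crossing transversally.

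\smallskip
\underline{\it Step 4: failure of $C^{3,1}$.} Take polar coordinates centered at $x_u$, with $\theta=0$ along the positive eigendirection of $D^2u(x_u)$. Under dilation about $x_u$, the set $E$ converges to a double sector of opening $\gamma\in(0,\pi)$ around that direction. We have $\gamma\neq\pi/2$, because $\Delta u(x_u)\neq0$. Put
$$
b(s):=e^{-4s}\int_0^{2\pi}u(e^s,\theta)\cos4\theta\,d\theta .
$$
As $s\to-\infty$,
\begin{equation}\label{log}
\partial_s(\partial_s+8)(\partial_s-2)(\partial_s+6)\,b=\int_0^{2\pi}\Delta^2u(e^s,\theta)\cos4\theta\,d\theta\ \longrightarrow\ \lambda\kappa\sqrt t\,\sin2\gamma\neq0 .
\end{equation}
Suppose that $u$ is $C^{3,1}$ near $x_u$. Cubic polynomials are orthogonal to $\cos4\theta$ on circles, so $b$ is bounded as $s\to-\infty$. Test \eqref{log} against $T^{-1}j(s/T)$, where $j\in C^\infty_c(-2,-1)$ has integral one, and let $T\to\infty$. After integration by parts the left-hand side tends to zero, while the right-hand side does not. This is a contradiction.
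\end{proof}

\section{Least energy solutions of a semilinear plate equation}\label{S-app}

Let $\Omega\subset\R^2$ be a bounded domain and $2<p<\infty$. Up to a constant factor, the minimizers of
\begin{equation}\label{Sob}
\inf_{v\in H^2_0(\Omega)\setminus\{0\}}\frac{\int_\Omega(\Delta v)^2}{\|v\|^2_{L^p(\Omega)}}
\end{equation}
are the least energy solutions of
$$
\Delta^2v=|v|^{p-2}v\ \text{ in }\Omega,\qquad v=\partial_\nu v=0\ \text{ on }\partial\Omega .
$$
Ferrero, Gazzola and Weth \cite{FGW} proved that in a ball they are radial and unique up to sign. For the second-order equation $-\Delta v=v^{p-1}$ much more is true in every convex planar domain. Positive solutions inherit all reflection symmetries \cite{GNN}, the least energy solution is unique \cite{Lin}, and by the recent preprints \cite{BCDT,CLPZZ} there is only one positive solution. For least energy solutions of the clamped plate equation, both symmetry and uniqueness fail.

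\begin{theorem}
Let $\Omega$ be the convex domain of Theorem \ref{T-convex}. For all sufficiently large $p$, no minimizer $v$ of \eqref{Sob} satisfies $|v(x)|\equiv|v(-x)|$. In particular, there are two linearly independent minimizers.
\end{theorem}

\begin{proof}
Let $\|\Delta v\|=1$ and $|v(x)|\equiv|v(-x)|$. By \eqref{sharp}, $v^2\le R^\sharp$, so $\|v\|_{L^p}^2\le|\Omega|^{2/p}R^\sharp$. The function $v_*$ of Section \ref{S-convex} satisfies $\|\Delta v_*\|=1$ and $\|v_*\|_{L^p}^2\to R^*>R^\sharp$ as $p\to\infty$. Hence $v$ is not a minimizer when $p$ is large.
\end{proof}

\end{document}
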